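\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bz}{\bm{z}}
\newcommand{\br}{\bm{r}}
\newcommand{\be}{\bm{e}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\bes}{\mathfrak{b}}
\newcommand{\supp}{\mathrm{supp}}

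\title{\bfseries Product formulas and hypergroups for multiparameter Sturm-Liouville systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the eigenfunctions of a system of $N$ Sturm-Liouville equations with $N$ spectral parameters satisfy a product formula whose measures are positive and independent of all the parameters. The answer is governed by a coupling matrix $(c_{mn})$. For systems on compact intervals in which each off-diagonal entry vanishes either identically or nowhere, such a formula holds for some choice of weights if and only if $c_{mn}\geq 0$ and $c_{mn}c_{nm}=0$ for $m\neq n$. In every dimension $N \geq 2$ this yields commutative hypergroups attached to coupled elliptic operators whose coefficients contain arbitrary functions. The diffusions generated by these operators are L\'evy processes on the hypergroups.

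The main tool is a maximum principle for hyperbolic equations in any dimension: on a closed manifold, every Euler-Poisson-Darboux equation with smooth coefficients, even in time, preserves positivity on a given time interval once its singular parameter is large enough. Conjugate points are allowed.

\medskip
\noindent\textbf{Keywords:} product formula, hypergroup, multiparameter eigenvalue problem, Euler-Poisson-Darboux equation, hyperbolic maximum principle, convolution semigroup.
\end{abstract}

\section{Introduction}

A differential operator $\mathcal{L}$ gives rise to a generalized convolution when its eigenfunctions satisfy a product formula
\begin{equation}\label{eq:intro}
\varphi_\lambda(\bz)\,\varphi_\lambda(\bz')=\int\varphi_\lambda\,d\gamma_{\bz,\bz'}
\end{equation}
with probability measures $\gamma_{\bz,\bz'}$ that are the same for all eigenfunctions. The eigenfunction expansion then plays the role of the Fourier transform, and the diffusion generated by $\mathcal{L}$ becomes a L\'evy process. In dimension one, \eqref{eq:intro} is known for large classes of operators described by monotonicity conditions on the coefficients \cite{AT,BH,Ch,SGY3,Ze}. The proofs use the maximum principle \cite{Wb} for the hyperbolic equation $\mathcal{L}_{\bz}U=\mathcal{L}_{\bz'}U$.

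In higher dimension this equation is ultrahyperbolic, and no comparable theory has been available. Apart from products of one-dimensional structures and their finite quotients, the known examples come from group theory or from explicit identities for special functions, and they depend on finitely many parameters. They include the disk and Laguerre convolutions \cite{BlH}, orthogonal polynomials on the simplex and the parabolic biangle \cite{BM,KS}, and certain Heckman-Opdam and Bessel functions \cite{Ro,RV}. Obstructions for reflected Brownian motion in smooth domains are given in \cite{SGY2}.

Sousa, Guerra and Yakubovich \cite{SGY1} asked which assumptions would give \eqref{eq:intro} for elliptic operators whose eigenfunctions are not explicit, and proposed to look among the operators which admit separation of variables. The eigenvalue problem is then a multiparameter Sturm-Liouville system
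\begin{equation}\label{eq:introsys}
\ell_m\varphi_m=\Bigl(\sum_{n=1}^N r_{mn}(z_m)\lambda_n\Bigr)\varphi_m\qquad(m=1,\dots,N).
\end{equation}
For a class of systems with $N=2$ they obtained a product formula whose measures are independent of one spectral parameter but depend on the other, and hence a family of convolutions rather than a single one. They left open the development of a general theory of product formulas for \eqref{eq:introsys} \cite[Remark 6.6]{SGY1}.

Our goal is to treat this problem in its strongest form, where the measures may depend on none of the parameters. We work on $[0,1]$ with weights $z^{\alpha_m}(1-z)^{\beta_m}p_m(z)$, the functions $p_m>0$ and $r_{mn}$ being smooth. Let $\bR=(r_{mn}(z_m))$, let $\bR'=(r_{mn}'(z_m))$, and define the \emph{coupling matrix} by $(c_{mn})=-\bR'\bR^{-1}$. Our main result (Theorems \ref{thm:prod}, \ref{thm:hyp} and \ref{thm:nec}) can be summarized as follows:

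\emph{Suppose that each off-diagonal entry of the coupling matrix vanishes either identically or nowhere. Then \eqref{eq:intro} holds for some choice of weights if and only if}
\[
c_{mn}\geq0\quad\text{\emph{and}}\quad c_{mn}c_{nm}=0\qquad(m\neq n).
\]
\emph{In that case the system has a triangular normal form. In this form \eqref{eq:intro} holds, and defines a hypergroup, for all $p_m$ and all $\beta_m \in\{-\frac12,0,\frac12,\dots\}$, provided that $\alpha_N,\dots,\alpha_1$ are successively chosen large enough in the same set.}

Some growth of the exponents is unavoidable. We show that \eqref{eq:intro} forces $\alpha_m+\frac12\geq\sum(\alpha_n+1)$, the sum being over the $n\neq m$ with $c_{mn}>0$, and that equality occurs in examples. The thresholds in our existence theorem are not explicit, and we do not treat unbounded intervals.

The construction multiplies $\varphi_\lambda$ by one separated factor at a time. This idea appears, in an algebraic setting and without regard to positivity, in the work of Kontsevich and Odesskii \cite{KO}. Under our conditions it replaces the ultrahyperbolic equation by $N$ hyperbolic ones. Bateman's variables, which Koornwinder \cite{Ko} used for Jacobi polynomials, turn each of these into an Euler-Poisson-Darboux equation with variable coefficients. The difficulty is that in several space variables the fundamental solution is in general not positive, and caustics form. Positivity is classical in the flat case \cite{Ws}, and Sather \cite{Sa} studied maximum properties of the Cauchy problem in higher dimension. We prove positivity for arbitrary smooth coefficients (Theorem \ref{thm:epd}). To do so we lift the equation, in the manner of the ambient construction \cite{FG}, to a wave equation that does not contain the singular parameter. We then show that a chain of inequalities between successive derivatives passes from one null hypersurface to a nearby one, losing a fixed number of derivatives at each step.

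The paper is organized as follows. Section \ref{sec:exp} introduces the systems, their eigenfunction expansion and the coupling matrix. The positivity theorem is proved in Section \ref{sec:epd}. In Section \ref{sec:prod} we deduce the product formula, the hypergroup structure and the convolution semigroup representation of the associated diffusions. Section \ref{sec:nec} contains the necessary conditions, and Section \ref{sec:ex} gives examples. The Appendix states the known results that we use.

\paragraph{Notation.} We write $M=[0,1]^N$ and $\bz=(z_1,\dots,z_N)$, and $\be_m$ denotes the $m$-th coordinate vector. Smoothness on a closed set means smoothness up to the boundary. We set $\mathbb{T}=\R/\mathbb{Z}$, $\mathbb{H}=\{-\frac12,0,\frac12,1,\dots\}$ and $\bes^\alpha_z=z\partial_z^2+(\alpha+1)\partial_z$. An operator $\ell$ acting on the variable $s$ is written $\ell^{(s)}$. For integers $j\geq0$ we put $\chi_+^j(\tau)=\tau_+^j/j!$ and $\chi_+^{-j-1}=\delta^{(j)}$. The letter $C$ denotes positive constants which may change from line to line.

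\section{The eigenfunction expansion of a multiparameter system}\label{sec:exp}

Given $\alpha,\beta\geq-\frac12$ and a positive function $p\in\mathrm{C}^\infty[0,1]$, let
\begin{equation}\label{eq:ell}
\ell=-\frac1A\frac{d}{dz}\Bigl(z(1-z)A\frac{d}{dz}\Bigr),\qquad A(z)=z^\alpha(1-z)^\beta p(z).
\end{equation}
The substitution $z=\sin^2x$ gives the more familiar form
\begin{equation}\label{eq:trig}
-4\ell=\partial_x^2+\frac{B'}{B}\partial_x,\qquad B(x)=(\sin x)^{2\alpha+1}(\cos x)^{2\beta+1}p(\sin^2x),
\end{equation}
so the exponent $-\frac12$ corresponds to a regular reflecting endpoint. Let $\ell_1,\dots,\ell_N$ be operators of this kind, with data $\alpha_m,\beta_m,p_m$ and weights $A_m$. We consider the system
\begin{equation}\label{eq:sys}
\ell_m\varphi_m=(\br_m(z_m)\cdot\lambda)\,\varphi_m\qquad(m=1,\dots,N),
\end{equation}
where $\br_m\in\mathrm{C}^\infty([0,1];\R^N)$. We always make the usual definiteness assumption: the matrix $\bR(\bz)$ with rows $\br_m(z_m)$ is invertible for all $\bz\in M$. We set $\omega(d\bz)=|\det\bR(\bz)|\prod_mA_m(z_m)\,d\bz$.

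\begin{lemma}\label{lem:ode}
Let $\varphi\in\mathrm{C}^\infty[0,1]$ be a nonzero solution of one of the equations \eqref{eq:sys}, and let $L=1+|\lambda|$. Then $\varphi(0)\neq0$ and
\[
\|\varphi\|_{\mathrm{C}^k}\leq C_kL^k\|\varphi\|_\infty,\qquad\|\varphi\|_\infty\leq CL^{\kappa}\|\varphi\|_{L^2(A_m)},
\]
where $C_k$, $C$ and $\kappa$ do not depend on $\lambda$.
\end{lemma}

\begin{proof}
Drop the index $m$ and put $h=(\br\cdot\lambda)(1-z)^\beta p$. Integration of the equation gives
\[
\varphi'(z)=-\frac{1}{(1-z)^{\beta+1}p(z)}\int_0^1(h\varphi)(\theta z)\,\theta^\alpha d\theta\qquad(0\leq z\leq\tfrac12),
\]
and there is a similar formula on $[\frac12,1]$. Gronwall's inequality shows that $\varphi(0)\neq0$, and differentiation yields $\|\varphi\|_{\mathrm{C}^{k+1}}\leq C_kL\|\varphi\|_{\mathrm{C}^k}$. In particular $|\varphi|\geq\frac12\|\varphi\|_\infty$ on an interval of length $1/(CL)$, which gives the last estimate.
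\end{proof}

The \emph{spectrum} $\Sigma$ is the set of $\lambda\in\R^N$ for which every equation in \eqref{eq:sys} has a nonzero smooth solution $\varphi_{m,\lambda}$. By the lemma, this solution is uniquely fixed by the normalization $\varphi_{m,\lambda}(0)=1$. The \emph{eigenfunctions} are $\varphi_\lambda(\bz)=\prod_m\varphi_{m,\lambda}(z_m)$. Note that $\varphi_0\equiv1$.

\begin{proposition}\label{prop:exp}
The functions $\varphi_\lambda$, $\lambda\in\Sigma$, form an orthogonal basis of $L^2(M,\omega)$. If $f=\sum f_\lambda\varphi_\lambda$ belongs to $\mathrm{C}^\infty(M)$, then $\sum|f_\lambda|\,\|\varphi_\lambda\|_\infty(1+|\lambda|)^k<\infty$ for all $k$, and the expansion converges in $\mathrm{C}^\infty(M)$. In particular, a finite measure $\mu$ on $M$ is determined by the integrals $\int\varphi_\lambda\,d\mu$.
\end{proposition}

\begin{proof}
The first assertion is Proposition \ref{prop:Aexp}. Let $H_n=\sum_m(\bR^{-1})_{nm}\ell_m$, so that $H_n\varphi_\lambda=\lambda_n\varphi_\lambda$. The cofactor $(\bR^{-1})_{nm}\det\bR$ does not depend on $z_m$, so $H_n$ is symmetric on $\mathrm{C}^\infty(M)$ with respect to $\omega$. Hence $\|f_\lambda\varphi_\lambda\|_{L^2}=O(|\lambda|^{-k})$ for all $k$.

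By Lemma \ref{lem:ode} it remains to bound the number of $\lambda\in\Sigma$ with $|\lambda|\leq L$ by a power of $L$. If $h$ lies in the span of the corresponding eigenfunctions, then $\|\ell_mh\|_{L^2}=\|\sum_nr_{mn}H_nh\|_{L^2}\leq CL\|h\|_{L^2}$. The Rayleigh quotient of $\sum\ell_m$ in $L^2(\prod A_m)$ is comparable to the one for $p_1=\dots=p_N=1$, where the eigenvalues are $\sum j_m(j_m+\alpha_m+\beta_m+1)$ with integers $j_m\geq0$. By the min-max principle the span has dimension $O(L^{N/2})$.
\end{proof}

\begin{definition}
The \emph{coupling matrix} $\bC(\bz)=(c_{mn}(\bz))$ of the system is defined by
\begin{equation}\label{eq:C}
-\br_m'(z_m)=\sum_{n=1}^Nc_{mn}(\bz)\,\br_n(z_n).
\end{equation}
The system is \emph{of constant type} if each $c_{mn}$ with $m\neq n$ vanishes either identically or nowhere on $M$. It is \emph{monotone triangular} if, in addition, $c_{mn}\geq0$ and $c_{mn}c_{nm}=0$ for $m\neq n$. In that case we write $S_m=\{n\neq m\mid c_{mn}>0\}$.
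\end{definition}

These notions involve only $\bR$, not the weights. A linear change of $\lambda$ leaves $\bC$ unchanged, and such a change decouples the equations exactly when $\bC$ is diagonal. If $\br_m$ is multiplied by a positive function of $z_m$, or if $z_m$ is changed by an increasing diffeomorphism, then the off-diagonal entries of $\bC$ are multiplied by positive functions.

\begin{lemma}\label{lem:normal}
Every monotone triangular system can be brought to the following \emph{normal form}: $\bR$ is upper triangular with unit diagonal, $c_{mm}=0$, $S_m\subset\{m+1,\dots,N\}$, and the $m$-th row of $\bC$ depends only on $z_m$ and $(z_n)_{n\in S_m}$. This is achieved by renumbering the equations, changing $\lambda$ linearly and applying an increasing diffeomorphism to each $z_m$. These transformations depend only on $\bR$, and they preserve the class \eqref{eq:ell} and the exponents.
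\end{lemma}

\begin{proof}
Differentiating \eqref{eq:C} with respect to $z_k$ we find that
\[
\partial_{z_k}c_{mn}=c_{mk}c_{kn}\qquad(k\neq m).
\]
This proves the assertion on the $m$-th row. It also shows that $k\in S_m$ and $n\in S_k$ imply $n\in S_m$; here $n\neq m$ because $c_{mk}c_{km}=0$. So the relation $n\in S_m$ is a strict partial order, and we may number the equations so that it implies $n>m$.

Change $\lambda$ so that $\bR(\bm0)$ is the identity. At the point $z_m\be_m$, equation \eqref{eq:C} reads $-\br_m'=c_{mm}\br_m+\sum_{n>m}c_{mn}\be_n$. Hence $r_{mn}=0$ for $n<m$, and $r_{mm}>0$. Now write $z_m=\sin^2x$ and put
\[
\tilde x=\kappa_m\int_0^x\sqrt{r_{mm}(\sin^2y)}\,dy,
\]
with $\kappa_m$ chosen so that $\pi/2$ is fixed. This map commutes with the reflections about $0$ and $\pi/2$, so $\tilde z_m=\sin^2\tilde x$ defines a diffeomorphism of $[0,1]$. By \eqref{eq:trig} we have $r_{mm}^{-1}\ell_m=\kappa_m^2\tilde\ell_m$, where $\tilde\ell_m$ has weight $\tilde B=B\sqrt{r_{mm}}$ and therefore the same exponents. The new diagonal entries are the constants $\kappa_m^{-2}$, which we absorb in $\lambda_m$. Finally $\bC=-\bR'\bR^{-1}$ is now strictly upper triangular.
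\end{proof}

\section{Positivity for equations of Euler-Poisson-Darboux type}\label{sec:epd}

Let $X$ be a closed manifold of positive dimension. Let $P_Y$ ($Y\in\R$) be a smooth family of second order operators on $X$ with real coefficients and principal part $g_Y^{ij}\partial_i\partial_j$, where each $g_Y$ is a Riemannian metric. Let $b\in\mathrm{C}^\infty(\R\times X)$ be real. We study the operator
\[
\mathcal{E}_\alpha=4\bes^\alpha_Y-P_Y-\alpha\,b(Y,x).
\]
In terms of $T=\sqrt Y$ we have $4\bes_Y^\alpha=\partial_T^2+\frac{2\alpha+1}{T}\partial_T$. Only the range $0\leq Y\leq1$ will matter, so we assume that $P_Y$ and $b$ do not depend on $Y$ when $|Y|$ is large.

Given $T\in[0,1]$ and $x\in X$, a Lipschitz path $\zeta:[0,T]\to X$ is called \emph{admissible} if $\zeta(T)=x$ and $|\dot\zeta(\tau)|_{g_{\tau^2}}\leq1$ almost everywhere. Let $D(T,x)$ be the set of all points $(\tau^2,\zeta(\tau))$ on admissible paths, and let $B(T,x)$ be the set of their starting points $\zeta(0)$. These are the backward cone of dependence and its base.

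\begin{theorem}[Maximum principle]\label{thm:epd}
There exists $\alpha_0$ with the following property. For all real $\alpha\geq\alpha_0$, $T\in[0,1]$ and $x\in X$ there is a finite positive measure $\nu_{T,x}$ on $X$, with support equal to $B(T,x)$, such that
\[
V(T^2,x)=\int_XV(0,y)\,\nu_{T,x}(dy)
\]
for every $V\in\mathrm{C}^\infty([0,\infty)\times X)$ satisfying $\mathcal{E}_\alpha V=0$ on $D(T,x)$.
\end{theorem}

We may assume that $\dim X=2d$ is even. Otherwise we replace $X$ by $X\times\mathbb{T}$ and $P_Y$ by $P_Y+\partial_\theta^2$, and project the resulting measures to $X$.

On $\R^2\times X$, with coordinates $(u,v,x)$, consider
\[
\mathcal{W}=4\partial_u\partial_v-P_{uv}-b(uv,x)(u\partial_u-v\partial_v).
\]
This operator does not involve $\alpha$. It is a wave operator for the globally hyperbolic metric $G=du\,dv-g_{uv}$, with time function $u+v$. We write $J^\pm(\pp)$ for the causal future and past of a point $\pp$, $I^-(\pp)$ for its chronological past, and $E$ for the retarded fundamental solution (Proposition \ref{prop:Awave}). Along a future-directed causal curve $u$ and $v$ are nondecreasing and $|dx|\leq\sqrt{du\,dv}$.

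For $\alpha>3$ and $V\in\mathrm{C}^\infty([0,\infty)\times X)$, let $V^\sharp=u^\alpha V(uv,x)$ on the quadrant $u,v\geq0$, and $V^\sharp=0$ elsewhere. A direct computation gives
\begin{equation}\label{eq:lift}
\mathcal{W}V^\sharp=(\mathcal{E}_\alpha V)^\sharp+4\alpha\,u_+^{\alpha-1}\delta(v)\,V(0,x).
\end{equation}

\begin{lemma}\label{lem:cauchy}
Let $\alpha>3$.
\begin{enumerate}[label=\textbf{(\alph*)},itemsep=0pt,topsep=3pt]
\item For each $f\in\mathrm{C}^\infty(X)$ there is $V\in\mathrm{C}^\infty([0,\infty)\times X)$ with $\mathcal{E}_\alpha V=0$ and $V(0,\cdot)=f$.
\item If $V$ is smooth, $\mathcal{E}_\alpha V=0$ on $D(T,x)$ and $V(0,\cdot)=0$ on $B(T,x)$, then $V(T^2,x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Since $\bes_Y^\alpha Y^j=j(j+\alpha)Y^{j-1}$, there is a formal power series solution. By Borel's lemma there is a smooth $V_0$ with $V_0(0,\cdot)=f$ such that $F=\mathcal{E}_\alpha V_0$ vanishes to infinite order at $Y=0$. Then $F^\sharp$ is smooth, so $w=EF^\sharp$ is smooth and supported in the quadrant. The maps $(u,v)\mapsto(e^ru,e^{-r}v)$ commute with $\mathcal{W}$, preserve the quadrant and multiply $F^\sharp$ by $e^{\alpha r}$. By uniqueness they multiply $w$ by $e^{\alpha r}$. Hence $w=V_1^\sharp$, where $V_1(Y,x)=w(1,Y,x)$ vanishes at $Y=0$. By \eqref{eq:lift}, $V=V_0-V_1$ is a solution.

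\textbf{(b)} We may assume that $T>0$. Put $\pp=(T^2,1,x)$. Along a future-directed causal curve in the quadrant, $\tau=\sqrt{uv}$ satisfies $d\tau\geq\sqrt{du\,dv}\geq|dx|$ by the inequality of arithmetic and geometric means. So $(uv,y)\in D(T,x)$ whenever $(u,v,y)\in J^-(\pp)$ and $u,v\geq0$. By \eqref{eq:lift}, $\mathcal{W}V^\sharp$ vanishes on $I^-(\pp)$. Therefore $V^\sharp$ vanishes there, and by continuity also at $\pp$.
\end{proof}

The part of a light cone between two nearby hypersurfaces $v=\mathrm{const}$ is thin, but it is not short in the $u$-direction. We check that Hadamard's description of $E$ is nevertheless valid on it.

\begin{lemma}\label{lem:slab}
There exists $\eps_0>0$ with the following property. Let $\mathcal{U}$ be the set of pairs $\pp=(u,v,x)$, $\qq=(u',v',y)$ with $u,u',v'\in(-1,2)$ and $0<v-v'<\eps_0$, and let $\mathcal{J}=\{(\pp,\qq)\in\mathcal{U}\mid\pp\in J^+(\qq)\}$. On a neighbourhood of $\mathcal{J}$ in $\mathcal{U}$ there are smooth functions $\Gamma,e_0,e_1,\dots$ such that $\mathcal{J}=\{\Gamma\geq0\}$,
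\begin{equation}\label{eq:signs}
e_0>0,\qquad\partial_u\Gamma>0,\qquad\partial_{u'}\Gamma<0\qquad\text{on }\mathcal{J},
\end{equation}
and, for each $k$ and all sufficiently large $n$,
\begin{equation}\label{eq:had}
E(\pp,\qq)-\sum_{j=0}^ne_j\,\chi_+^{j-d}(\Gamma)\quad\text{is a $\mathrm{C}^k$ function supported in }\mathcal{J}.
\end{equation}
\end{lemma}

\begin{proof}
The geodesic flow of $G$ has Hamiltonian $2\xi_u\xi_v-\frac12g^{ij}_{uv}\xi_i\xi_j$. The $u$-lines are geodesics, with $\xi_u=0$ and all $\xi_i=0$. Hamilton's equations express the derivative of $\xi$ as a quadratic form in the $\xi_i$, so along a $u$-line the first variation $\eta$ of $\xi$ is constant. For fixed initial point, the resulting variation of $(u,v,x^i)$ at time one is
\[
\Bigl(2\eta_v,\;2\eta_u,\;-\Bigl(\int_0^1g^{ij}\Bigr)\eta_j\Bigr),
\]
the integral being taken along the line. This is an invertible function of $\eta$. Thus the map $(\qq,Z)\mapsto(\exp_\qq Z,\qq)$ is a local diffeomorphism at every point of the compact set where $\qq\in[-1,2]^2\times X$ and $Z\in[0,3]\partial_u$. It is injective on this set, hence a diffeomorphism on a neighbourhood of it. Consequently, for a small $\eps$ independent of $\qq$, the map $\exp_\qq$ is a diffeomorphism from the convex $\eps$-neighbourhood of the segment $[0,3]\partial_u$ onto an open set $\Omega_\qq$. Let $\Gamma$, $e_j$ and $E_n$ be as in Proposition \ref{prop:Ahad}.

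The set $\Pi_\qq=\{u<2,\ v<v'+\eps_0\}$ contains the causal past of each of its points. By the Cauchy-Schwarz inequality, $\mathrm{dist}(x,y)^2\leq C(u-u')(v-v')\leq3C\eps_0$ on $J^+(\qq)\cap\Pi_\qq$. So for small $\eps_0$, independent of $\qq$, this set is relatively compact in $\Omega_\qq$. Causal curves from $\qq$ to points of $\Pi_\qq$ therefore stay in $\Omega_\qq$, and within $\Pi_\qq$ the set $J^+(\qq)$ is the exponential image of the closed future cone. This gives $\mathcal{J}=\{\Gamma\geq0\}$. It also shows that $E_n(\cdot,\qq)$ extends by zero to $\Pi_\qq$. There $E-E_n$ is supported in $J^+(\qq)$, and $\mathcal{W}(E-E_n)$ has any prescribed number of continuous derivatives in $(\pp,\qq)$ if $n$ is large. Applying Proposition \ref{prop:Awave} to this equation and its $\qq$-derivatives, and then the Sobolev embedding, we obtain \eqref{eq:had}.

Finally let $(\pp,\qq)\in\mathcal{J}$ and parametrize the causal geodesic from $\qq$ to $\pp$ by $[0,1]$. Since $G(\partial_u,\cdot)=\frac12dv$, the first variation formula gives $\partial_u\Gamma=\dot v(1)$ and $\partial_{u'}\Gamma=-\dot v(0)$. If $\dot v$ vanished at some point, the geodesic would be tangent to $\partial_u$ there. It would then be a $u$-line, contradicting $v>v'$. This proves \eqref{eq:signs}.
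\end{proof}

For $k\geq1$ and $\Lambda\geq1$, let $\mathcal{K}(k,\Lambda)$ be the cone of functions $h\in\mathrm{C}^k((-\infty,1]\times X)$ which vanish for $u\leq0$ and satisfy
\[
\partial_u^{j+1}h\geq\Lambda\,\partial_u^jh\geq0\qquad(0\leq j<k).
\]
The next lemma is the central step of the proof.

\begin{lemma}\label{lem:cone}
Let $0\leq v_1<v_2\leq1$ with $v_2-v_1<\eps_0$, and let $k\geq1$ and $\Lambda'\geq1$. There exists $\Lambda\geq1$ with the following property. Suppose that $w\in\mathrm{C}^{k+d+1}(\{v\geq v_1\})$ solves $\mathcal{W}w=0$ and vanishes for $u\leq0$. If $w|_{v=v_1}\in\mathcal{K}(k+d,\Lambda)$, then $w|_{v=v_2}\in\mathcal{K}(k,\Lambda')$. Moreover, $w$ is then positive at each point $\pp=(u,v_2,x)$, $u\leq1$, such that $w$ is positive somewhere on $I^-(\pp)\cap\{v=v_1\}$.
\end{lemma}

\begin{proof}
Let $h=w|_{v=v_1}$ and $\pp=(u,v_2,x)$ with $0\leq u\leq1$. Since
\[
\mathcal{W}\bigl(w\,\mathbf{1}_{v\geq v_1}\bigr)=\delta(v-v_1)\,(4\partial_u+v_1b)h,
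\]
we obtain $w(\pp)$ by integrating $(4\partial_{u'}+v_1b)h$ against $E(\pp,\qq)$ over the hypersurface $v'=v_1$, with a smooth positive density. The restriction of $E$ to this hypersurface is well defined because $\partial_{u'}\Gamma\neq0$. We insert \eqref{eq:had}, move $\partial_{u'}$ onto the kernel, and differentiate $j\leq k$ times in $u$. With $dy$ a fixed smooth volume on $X$, the result is
\begin{equation}\label{eq:ker}
\partial_u^jw(\pp)=\iint\Bigl(\sum_{i=0}^{j+d}a_{ji}\,\delta^{(i)}(\Gamma)+\rho_j\Bigr)h(u',y)\,du'dy.
\end{equation}
Here the $a_{ji}$ are smooth, and $\rho_j$ is locally bounded and supported in $\mathcal{J}$. The top coefficient $a_{j,j+d}$ is a positive multiple of $-e_0\,(\partial_u\Gamma)^j\,\partial_{u'}\Gamma$, so it is positive on $\mathcal{J}$.

Let $O_\pp=\{y\in X\mid(0,v_1,y)\in J^-(\pp)\}$. The $u$-lines are causal, so the set of $u'\geq0$ with $(u',v_1,y)\in J^-(\pp)$ is empty if $y\notin O_\pp$, and is an interval $[0,\psi(y)]\subset[0,1]$ if $y\in O_\pp$. By \eqref{eq:signs}, $\psi(y)$ is the only zero of $\Gamma$ in this interval. Write $\delta^{(i)}(\Gamma)=\bigl((\partial_{u'}\Gamma)^{-1}\partial_{u'}\bigr)^i\delta(\Gamma)$ and integrate by parts in $u'$. Then \eqref{eq:ker} becomes
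\begin{equation}\label{eq:kirch}
\partial_u^jw(\pp)=\sum_{i=0}^{j+d}\int_{O_\pp}\tilde a_{ji}\,(\partial_u^ih)(\psi(y),y)\,dy+\int_{O_\pp}\int_0^{\psi(y)}\rho_j\,h\,du'dy,
\end{equation}
where $\tilde a_{j,j+d}=a_{j,j+d}\,|\partial_{u'}\Gamma|^{-j-d-1}>0$. The coefficients are evaluated on the compact subset of $\mathcal{J}$ where $u,u'\in[0,1]$, $v=v_2$ and $v'=v_1$. So they are bounded, and $\tilde a_{j,j+d}$ is bounded away from zero, uniformly in $\pp$ and independently of $h$ and $\Lambda$.

Put $Q_i=\int_{O_\pp}(\partial_u^ih)(\psi(y),y)\,dy$. The hypothesis on $h$ gives $0\leq\Lambda Q_i\leq Q_{i+1}$ for $i<k+d$. Since $h$ is nonnegative and nondecreasing in $u$, the last term of \eqref{eq:kirch} is at most $CQ_0$ in absolute value. As $d\geq1$, all terms other than the one with $i=j+d$ are bounded by $C\Lambda^{-1}Q_{j+d}$. Hence there is $C_1$ such that, for all large $\Lambda$,
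\[
C_1^{-1}Q_{j+d}\leq\partial_u^jw(\pp)\leq C_1Q_{j+d}\qquad(0\leq j\leq k).
\]
It follows that $\partial_u^{j+1}w(\pp)\geq C_1^{-2}\Lambda\,\partial_u^jw(\pp)\geq0$ for $j<k$, and it suffices to take $\Lambda\geq C_1^2\Lambda'$. If $h$ is positive at a point of the open set $I^-(\pp)$, then $Q_0>0$, and so $w(\pp)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epd}]
Fix an integer $n>1/\eps_0$ and consider the hypersurfaces $v=i/n$, $0\leq i\leq n$. Start from the cone $\mathcal{K}(1,1)$ at $v=1$ and choose the constants of Lemma \ref{lem:cone} backwards. We obtain $\Lambda$ such that the lemma applies at each of the $n$ steps whenever the data at $v=0$ lie in $\mathcal{K}(1+nd,\Lambda)$. Neither $n$ nor $\Lambda$ depends on $\alpha$. Let $\alpha\geq\alpha_0:=\Lambda+nd+3$.

For $T=0$ we take $\nu_{0,x}=\delta_x$, so assume that $T>0$. Let $f\geq0$ be smooth, and let $V_f$ be the solution given by Lemma \ref{lem:cauchy}(a). On $\{v\geq0\}$ the function $w=V_f^\sharp$ is of class $\mathrm{C}^{nd+3}$ and solves $\mathcal{W}w=0$. Its restriction to $v=0$ is $u_+^\alpha f$. This lies in $\mathcal{K}(1+nd,\Lambda)$, because $\partial_u^{j+1}u^\alpha=\frac{\alpha-j}{u}\,\partial_u^ju^\alpha$. Therefore, at $\pp=(T^2,1,x)$,
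\[
T^{2\alpha}V_f(T^2,x)=w(\pp)\geq0.
\]
So $f\mapsto V_f(T^2,x)$ is a positive linear functional on $\mathrm{C}^\infty(X)$, and it is given by a finite positive measure $\nu_{T,x}$. By Lemma \ref{lem:cauchy}(b), this measure is supported in $B(T,x)$ and represents every $V$ as in the statement.

It remains to show that $w(\pp)>0$ if $f$ is positive at the starting point of an admissible path $\zeta$. Slowing the path down and smoothing it moves $\zeta(0)$ arbitrarily little, so we may assume that $\zeta$ is smooth with speed less than one. The curve $\tau\mapsto(\tau T,\tau/T,\zeta(\tau))$ is then timelike. Hence $(u',0,\zeta(0))\in I^-(\pp)$ for small $u'>0$, and $w$ is positive at this point. A timelike curve from it to $\pp$ crosses each hypersurface $v=i/n$, and the last assertion of Lemma \ref{lem:cone} shows successively that $w$ is positive at all the crossings.
\end{proof}

\section{Product formulas and convolutions}\label{sec:prod}

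We first construct the translation in a single separated variable. The remaining variables are represented by a closed manifold $F$, which may be a point.

\begin{proposition}\label{prop:transl}
Fix $\beta\in\mathbb{H}$ and $p$, and let $\ell$ be given by \eqref{eq:ell}. Let $\mathcal{B}_\tau$ $(0\leq\tau\leq1)$ be a smooth family of real second order operators on $F$ with positive definite principal part. For all sufficiently large real $\alpha$ there are finite positive measures $\pi_{s,t,y}$ on $[0,1]\times F$, indexed by $s,t\in[0,1]$ and $y\in F$, with the following properties.
\begin{enumerate}[label=\textbf{(\alph*)},itemsep=0pt,topsep=3pt]
\item If $U\in\mathrm{C}^\infty([0,1]^2\times F)$ is symmetric in $(s,t)$ and
\begin{equation}\label{eq:hyp}
\ell^{(t)}U-\ell^{(s)}U=\Bigl(\int_s^t\mathcal{B}_\tau\,d\tau\Bigr)U,
\end{equation}
then $U(s,t,y)=\int U(0,t',y')\,\pi_{s,t,y}(dt',dy')$.
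\item The set-valued map $(s,t,y)\mapsto\supp(\pi_{s,t,y})$ has closed graph.
\item The intersection of $\supp(\pi_{s,t,y})$ with $\{0\}\times F$ is $\{(0,y)\}$ if $s=t$, and is empty otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell_0$ be the Jacobi operator, obtained by taking $p=1$ in \eqref{eq:ell}. Then $\sqrt p\,\ell\,p^{-1/2}=\ell_0+q$, where $q=-\ell_0(\sqrt p)/\sqrt p$. We can write $q=q_0+\alpha q_1$ with $q_0,q_1$ smooth and independent of $\alpha$. If $U$ is as in (a), then $V=\sqrt{p(s)p(t)}\,U$ satisfies
\[
\bigl(\ell_0^{(t)}-\ell_0^{(s)}\bigr)V=(t-s)\bigl(\bar{\mathcal{B}}-\bar q_0-\alpha\bar q_1\bigr)V,
\]
where $\bar{\mathcal{B}}$ and $\bar q_i$ are the averages of $\mathcal{B}_\tau$ and $q_i'(\tau)$ over the interval between $s$ and $t$.

Introduce Bateman's variables $Y=st$ and $Z=(1-s)(1-t)$. They map the square onto $\{\sqrt Y+\sqrt Z\leq1\}$, with equality exactly when $s=t$. The function $V$ and the coefficients $\bar{\mathcal{B}}$, $\bar q_i$ are smooth and symmetric in $(s,t)$. By Whitney's theorem on even functions \cite{Wh}, applied to the variable $s-t$, they are smooth functions of $(Y,Z,y)$. On such functions the chain rule gives
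\[
\ell_0^{(t)}-\ell_0^{(s)}=(t-s)\bigl(\bes_Y^\alpha-\bes_Z^\beta\bigr).
\]
The factor $t-s$ cancels. Write $Z=|\xi|^2$ with $\xi\in\R^{2\beta+2}$, so that $4\bes_Z^\beta$ is the radial part of $\Delta_\xi$. We obtain
\begin{equation}\label{eq:epd}
4\bes_Y^\alpha V=\bigl(\Delta_\xi+4\bar{\mathcal{B}}-4\bar q_0\bigr)V-4\alpha\bar q_1V\qquad\text{on }\{\sqrt Y+|\xi|\leq1\}\times F.
\end{equation}

Extend $V$ and the coefficients smoothly to all $(Y,Z)\in\R^2$, keeping the principal part of $\bar{\mathcal{B}}$ positive definite, in such a way that they do not depend on $(Y,Z)$ outside $[-2,2]^2$. We can then regard $(\xi,y)$ as a point of the closed manifold $X=(\R/4\mathbb{Z})^{2\beta+2}\times F$, and \eqref{eq:epd} takes the form $\mathcal{E}_\alpha V=0$ with $P_Y$ and $b$ independent of $\alpha$. The metric $g_Y$ is the sum of $|d\xi|^2$ and a metric on $F$ depending on $(Y,\xi)$.

Given $(s,t,y)$, put $T=\sqrt{st}$, $\xi=(\sqrt{(1-s)(1-t)},0,\dots,0)$ and $x=(\xi,y)$. Along an admissible path we have
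\begin{equation}\label{eq:speed}
\tau+|\xi(\tau)|\leq T+|\xi|\leq1,
\end{equation}
so \eqref{eq:epd} holds on $D(T,x)$ and Theorem \ref{thm:epd} applies. With $t'=1-|\xi'|^2$, define $\pi_{s,t,y}$ as the image of the measure
\[
\sqrt{\frac{p(0)\,p(t')}{p(s)\,p(t)}}\;\nu_{T,x}(d\xi',dy')
\]
under $(\xi',y')\mapsto(t',y')$. This gives (a).

The support of $\pi_{s,t,y}$ is the image of $B(T,x)$, so (b) follows from the Arzel\`a-Ascoli theorem. An admissible path can start at a point with $|\xi'|=1$ only if equality holds throughout \eqref{eq:speed}. Then $s=t$ and the $\xi$-component moves with unit speed, which forces the $F$-component to be constant. Conversely, for $s=t$ radial motion in $\xi$ gives such a path. This proves (c).
\end{proof}

\begin{definition}
The system \eqref{eq:sys} admits a \emph{full product formula} if for all $\bz,\bz'\in M$ there is a positive measure $\gamma_{\bz,\bz'}$ on $M$ such that \eqref{eq:intro} holds for every $\lambda\in\Sigma$.
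\end{definition}

This corresponds to the case $s=N$ of the notion proposed in \cite[Remark 6.6]{SGY1}. Taking $\lambda=0$ shows that the $\gamma_{\bz,\bz'}$ are probability measures. By Proposition \ref{prop:exp} they are unique and depend weakly continuously on $(\bz,\bz')$.

\begin{theorem}[Product formula]\label{thm:prod}
Consider a monotone triangular system in normal form, with arbitrary smooth positive $p_m$ and with $\alpha_m,\beta_m\in\mathbb{H}$. For each $m$ there is a number $\alpha_m^*$, depending only on $\bR$, $p_m$, $\beta_m$ and $(\alpha_n,\beta_n,p_n)_{n\in S_m}$, such that the system admits a full product formula whenever $\alpha_m\geq\alpha_m^*$ for all $m$.
\end{theorem}

Since $S_m\subset\{m+1,\dots,N\}$, these conditions are met by choosing $\alpha_N,\dots,\alpha_1$ in turn. The proof shows that $\alpha_n$ need not lie in $\mathbb{H}$ if $n$ belongs to no $S_m$. In particular $\alpha_1$ may be any large real number.

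\begin{proof}
Fix $m$. For $n\in S_m$ let $\mathbb{S}_n$ be the unit sphere of $\R^{2\alpha_n+2}\times\R^{2\beta_n+2}$, and identify $z_n$ with the squared norm of the first component. By \eqref{eq:trig}, the operator $\Delta_n=\frac14(\Delta_{\mathbb{S}_n}+\nabla\log p_n(z_n)\cdot\nabla)$ acts on functions of $z_n$ as $-\ell_n$. Set
\[
F=\prod_{n\in S_m}\mathbb{S}_n,\qquad\mathcal{B}_\tau=\sum_{n\in S_m}c_{mn}\big|_{z_m=\tau}\,\Delta_n.
\]
By Lemma \ref{lem:normal} the coefficients are smooth positive functions on $[0,1]\times F$. Let $\alpha_m^*$ be the threshold of Proposition \ref{prop:transl} for $\ell=\ell_m$ and this family.

For $\lambda\in\Sigma$ put $U=\varphi_{m,\lambda}(s)\,\varphi_{m,\lambda}(t)\prod_{n\in S_m}\varphi_{n,\lambda}(z_n)$. Using \eqref{eq:C} and $c_{mm}=0$, we get
\[
\bigl(\ell_m^{(t)}-\ell_m^{(s)}\bigr)U=\Bigl(\int_s^t\br_m'(\tau)\cdot\lambda\,d\tau\Bigr)U=-\sum_{n\in S_m}\Bigl(\int_s^tc_{mn}\big|_{z_m=\tau}\,d\tau\Bigr)\ell_nU,
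\]
which is \eqref{eq:hyp}. The spectral parameters have disappeared from the equation. Apply Proposition \ref{prop:transl} with $t=z_m$ and with $y$ any point above $(z_n)_{n\in S_m}$. Projecting the measure to $M$, and leaving the other coordinates fixed, we obtain positive measures $\pi^m_{s,\bz}$ such that
\begin{equation}\label{eq:onevar}
\varphi_{m,\lambda}(s)\,\varphi_\lambda(\bz)=\int_M\varphi_\lambda\,d\pi^m_{s,\bz}\qquad(\lambda\in\Sigma).
\end{equation}
They are probability measures, since $\varphi_0\equiv1$. By Proposition \ref{prop:exp} they are independent of the choice of $y$ and weakly continuous in $(s,\bz)$.

Given $\bz,\bz'\in M$, consider the Markov chain $\bz^0=\bz',\bz^1,\dots,\bz^N$ in which $\bz^m$ has conditional law $\pi^m_{z_m,\bz^{m-1}}$. Let $\gamma_{\bz,\bz'}$ be the law of $\bz^N$. Applying \eqref{eq:onevar} $N$ times gives \eqref{eq:intro}.
\end{proof}

\begin{theorem}\label{thm:hyp}
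Under the assumptions of Theorem \ref{thm:prod}, with $\alpha_m\geq\alpha_m^*$ for all $m$, the convolution
\[
\mu*\nu=\int_M\int_M\gamma_{\bz,\bz'}\,\mu(d\bz)\,\nu(d\bz')
\]
makes $M$ a compact commutative hypergroup with identity $\bm0$, trivial involution and Haar measure $\omega$. Its characters are the functions $\varphi_\lambda$, $\lambda\in\Sigma$.
\end{theorem}

\begin{proof}
The axioms are recalled in the Appendix. We have
\begin{equation}\label{eq:triv}
\int\varphi_\lambda\,d(\mu*\nu)=\int\varphi_\lambda\,d\mu\,\int\varphi_\lambda\,d\nu.
\end{equation}
By Proposition \ref{prop:exp} this implies commutativity, associativity, $\delta_{\bm0}*\mu=\mu$ and $\delta_{\bz}*\omega=\omega$. Weak continuity was noted above. It remains to examine the supports.

By Proposition \ref{prop:transl}(b) and the compactness of $F$, the map $(s,\bz)\mapsto\supp(\pi^m_{s,\bz})$ has closed graph. Since these kernels are also weakly continuous, $\supp(\gamma_{\bz,\bz'})$ consists of the endpoints of all sequences
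\[
\bz^0=\bz',\qquad\bz^m\in\supp(\pi^m_{z_m,\bz^{m-1}})\quad(m=1,\dots,N).
\]
Hence $(\bz,\bz')\mapsto\supp(\gamma_{\bz,\bz'})$ has closed graph, that is, it is upper semicontinuous. It is lower semicontinuous because the measures are weakly continuous. So it is continuous in the Hausdorff metric.

Suppose that such a sequence ends at $\bm0$. The steps after the $m$-th do not change the $m$-th coordinate, so the $m$-th coordinate of $\bz^m$ is zero. By Proposition \ref{prop:transl}(c), the $m$-th step changes no other coordinate, and the $m$-th coordinate of $\bz^{m-1}$ equals $z_m$. As this holds for every $m$, we get $\bz'=\bz$. Conversely, if $\bz'=\bz$, then by the same proposition the coordinates can be set to zero one after another. Thus $\bm0\in\supp(\gamma_{\bz,\bz'})$ if and only if $\bz=\bz'$.

Each $\varphi_\lambda$ is a character. There are no others, because distinct characters of a compact hypergroup are orthogonal and the $\varphi_\lambda$ are complete.
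\end{proof}

We now attach elliptic operators to the system. For $\tau\in\R^N$ let $a_m(\bz)=\sum_n\tau_n(\bR^{-1})_{nm}$ and
\begin{equation}\label{eq:L}
\mathcal{L}=\sum_{m=1}^Na_m(\bz)\,\ell_m,\qquad\text{so that}\quad\mathcal{L}\varphi_\lambda=(\tau\cdot\lambda)\varphi_\lambda.
\end{equation}
In normal form $a_m=\tau_m+\sum_{n<m}\tau_n(\bR^{-1})_{nm}$. So there is a nonempty open cone of vectors $\tau$ for which all $a_m$ are positive on $M$.

\begin{corollary}\label{cor:levy}
Assume the hypotheses of Theorem \ref{thm:hyp}.
\begin{enumerate}[label=\textbf{(\alph*)},itemsep=0pt,topsep=3pt]
\item The Markov operators on $\mathrm{C}(M)$ having every $\varphi_\lambda$ as an eigenfunction are exactly those with transition kernel $\delta_{\bz}*\mu$ for some probability measure $\mu$.
\item If all $a_m$ are positive, then $-\mathcal{L}$ generates a conservative Feller semigroup with transition kernel $\delta_{\bz}*\mu_t$, where $\mu_s*\mu_t=\mu_{s+t}$. Thus the corresponding diffusion is a L\'evy process on $(M,*)$.
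\end{enumerate}
\end{corollary}

\begin{proof}
\textbf{(a)} Let $\mu$ be the transition kernel at $\bm0$ of such an operator. Its eigenvalues are $\int\varphi_\lambda\,d\mu$, so its kernel is $\delta_{\bz}*\mu$ by \eqref{eq:triv} and Proposition \ref{prop:exp}. The converse is immediate. (This is the argument of \cite{BH}.)

\textbf{(b)} The operator $\mathcal{L}$ is symmetric on $\mathrm{C}^\infty(M)$ and has a complete set of eigenfunctions there, so it is essentially self-adjoint. Its quadratic form $\sum_m\int a_mz_m(1-z_m)|\partial_{z_m}f|^2d\omega$ is Markovian. Hence $e^{-t\mathcal{L}}$ is a positive contraction for the supremum norm which fixes constants. It preserves the span of the eigenfunctions, so it is a Feller semigroup. Now apply (a) and \eqref{eq:triv}.
\end{proof}

\section{Necessary conditions for the existence of a product formula}\label{sec:nec}

In this section the system \eqref{eq:sys} is arbitrary, and the exponents are any real numbers $\geq-\frac12$.

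\begin{theorem}\label{thm:nec}
If the system admits a full product formula, then $c_{mn}(\bm0)\geq0$ for all $m\neq n$, and
\begin{equation}\label{eq:ineq}
\alpha_m+\frac12\;\geq\sum_{n\neq m,\;c_{mn}(\bm0)>0}(\alpha_n+1)\qquad(m=1,\dots,N).
\end{equation}
In particular, $c_{mn}(\bm0)\,c_{nm}(\bm0)=0$ for $m\neq n$.
\end{theorem}

\begin{proof}
Take $m=1$, and write $c_n=c_{1n}(\bm0)$, $a=\alpha_1+1$ and $t=z_1$. We compute the moments of $\gamma_{\eps\be_1,\eps\be_1}$ to leading order in $\eps$. Give weight one to the variables $s$ and $t$, and weight two to $z_2,\dots,z_N$. Let $f(\bz)$ be a polynomial which is homogeneous of weight $h$.

The product formula implies $\|\varphi_\lambda\|_\infty^2\leq\|\varphi_\lambda\|_\infty$, so all the factors $\varphi_{n,\lambda}$ are bounded by one. By Lemma \ref{lem:ode} and Proposition \ref{prop:exp}, the series
\[
U(s,\bz):=\int f\,d\gamma_{s\be_1,\bz}=\sum_\lambda f_\lambda\,\varphi_{1,\lambda}(s)\,\varphi_\lambda(\bz)
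\]
converges in $\mathrm{C}^\infty([0,1]\times M)$, and $U(0,\cdot)=f$. We can write $\br_1(s)=\br_1(t)+(t-s)\sum_nk_n(s,\bz)\,\br_n(z_n)$, where the $k_n$ are smooth and $k_n(0,\bm0)=c_n$. Therefore $\mathcal{D}U=0$, where
\[
\mathcal{D}=-\ell_1^{(s)}+\ell_1^{(t)}+(t-s)\sum_{n=1}^Nk_n\ell_n.
\]
Since $-\ell_n=\bes^{\alpha_n}_{z_n}+O(z_n^2)\partial_{z_n}^2+O(z_n)\partial_{z_n}$, the action of $\mathcal{D}$ on Taylor series is the sum of
\[
\mathcal{D}_0=\bes_s^{\alpha_1}-\bes_t^{\alpha_1}-(t-s)\sum_{n\geq2}c_n\bes_{z_n}^{\alpha_n},
\]
which lowers the weight by one, and of terms which do not lower it.

Let $P=\partial_{z_1}^2+\sum_{n\geq2}c_n\bes^{\alpha_n}_{z_n}$. On functions of $x=s+t$ and $Y=st$ we have $\bes_s^{\alpha_1}-\bes_t^{\alpha_1}=(t-s)(\bes_Y^{\alpha_1}-\partial_x^2)$. Hence, with $(a)_k=a(a+1)\cdots(a+k-1)$, the polynomial
\[
U_0=\sum_{k\geq0}\frac{(st)^k}{k!\,(a)_k}\,(P^kf)(s+t,z_2,\dots,z_N)
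\]
satisfies $\mathcal{D}_0U_0=0$. It has weight $h$ and equals $f$ at $s=0$.

We claim that the Taylor series of $U-U_0$ has no terms of weight $\leq h$. Otherwise let $Q$ be its nonzero homogeneous part of lowest weight. Since $\mathcal{D}(U-U_0)=-(\mathcal{D}-\mathcal{D}_0)U_0$ has only terms of weight $\geq h$, we have $\mathcal{D}_0Q=0$. Also $Q$ vanishes at $s=0$, so the lowest power $s^k$ occurring in $Q$ has $k\geq1$. But $\bes_s^{\alpha_1}s^k=k(k+\alpha_1)s^{k-1}$, and no other term of $\mathcal{D}_0$ lowers the degree in $s$. This contradiction proves the claim.

By linearity it follows that, for every polynomial $f$,
\[
\lim_{\eps\downarrow0}\int f\Bigl(\frac{z_1}{\eps},\frac{z_2}{\eps^2},\dots,\frac{z_N}{\eps^2}\Bigr)\gamma_{\eps\be_1,\eps\be_1}(d\bz)=\sum_{k\geq0}\frac{(P^kf)(2,0,\dots,0)}{k!\,(a)_k}=:\mathcal{M}(f).
\]
Thus $\mathcal{M}(f)\geq0$ whenever $f\geq0$ on $[0,\infty)^N$. For $n\geq2$ we have $\mathcal{M}(z_n)=c_n(\alpha_n+1)/a$, so $c_n\geq0$. Next put
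\[
\rho=\frac{(z_1-2)^2}{4}+\sum\frac{z_n}{c_n},\qquad\sigma=\frac12+\sum(\alpha_n+1),
\]
both sums being over the $n\geq2$ with $c_n>0$. Then $P\rho=\sigma$ and $P\rho^2=2(\sigma+1)\rho$. Hence $\mathcal{M}(\rho)=\sigma/a$ and $\mathcal{M}(\rho^2)=\sigma(\sigma+1)/(a(a+1))$, so that
\[
0\leq\mathcal{M}\Bigl(\bigl(\rho-\tfrac{\sigma}{a}\bigr)^2\Bigr)=\frac{\sigma(a-\sigma)}{a^2(a+1)}.
\]
This gives $a\geq\sigma$, which is \eqref{eq:ineq}. If $c_{mn}(\bm0)$ and $c_{nm}(\bm0)$ were both positive, we would have $\alpha_m\geq\alpha_n+\frac12\geq\alpha_m+1$.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $\bR$ be the matrix of a system of constant type. The following are equivalent:
\begin{enumerate}[label=\textbf{(\roman*)},itemsep=0pt,topsep=3pt]
\item for some weights $A_1,\dots,A_N$ as in \eqref{eq:ell}, the system admits a full product formula;
\item for some such weights, the $\varphi_\lambda$ are the characters of a hypergroup structure on $M$;
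\item $c_{mn}\geq0$ and $c_{mn}c_{nm}=0$ for all $m\neq n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). For a system of constant type the sign of $c_{mn}$ is that of $c_{mn}(\bm0)$, so (i) implies (iii) by Theorem \ref{thm:nec}. Finally (iii) implies (ii) by Lemma \ref{lem:normal} and Theorem \ref{thm:hyp}.
\end{proof}

\begin{remark}
Normalizing the eigenfunctions at another point gives nothing new. Suppose that \eqref{eq:intro} holds for the functions $\varphi_\lambda/\varphi_\lambda(\bz^*)$. Then each of them attains its maximum at $\bz^*$. If $0<z_m^*<1$, all the derivatives $\partial_{z_m}\varphi_\lambda$ would vanish at $\bz^*$, contradicting the $\mathrm{C}^1$ convergence of the expansion of $z_m$. So $\bz^*$ is a vertex of $M$. The reflections $z_m\mapsto1-z_m$ move it to the origin, and they only change the signs of rows of $\bC$. In particular, if $c_{mn}c_{nm}$ vanishes nowhere for some $m\neq n$, then no choice of weights and of $\bz^*$ gives a product formula.
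\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
Let $\prec$ be a strict partial order on $\{1,\dots,N\}$ contained in the usual order. For $m\prec n$ choose any smooth function $b_{mn}\geq0$ on $[0,1]$ with $b_{mn}'>0$, and consider
\[
\ell_m\varphi_m=\Bigl(\lambda_m-\sum_{n\succ m}b_{mn}(z_m)\lambda_n\Bigr)\varphi_m.
\]
Here $\bR=\mathbf{I}-\mathbf{B}$ with $\mathbf{B}$ nilpotent, so $\bC=\mathbf{B}'(\mathbf{I}+\mathbf{B}+\mathbf{B}^2+\cdots)$. The entry $c_{mn}$ is positive if $m\prec n$ and zero otherwise. Theorem \ref{thm:hyp} therefore applies. For the total order we obtain hypergroups on $[0,1]^N$ depending on the $N(N+1)/2$ functions $b_{mn}$ and $p_m$. For $N=2$ and $b_{12}>0$, one of the operators \eqref{eq:L} is $\ell_1+b_{12}(z_1)\ell_2$. It has the same structure as the operators of \cite[Section 6]{SGY1}.
\end{example}

\begin{example}
Let $\mathbb{S}^n_+$ be a hemisphere, let $x$ be the distance from its pole, and put $z=\sin^2x$. Given a smooth function $a>0$ on $[0,1]$ with $a'<0$, endow $\mathbb{S}_+^n\times\mathbb{T}$ with the cone-like metric $g_{\mathbb{S}^n}+a(z)^2d\theta^2$. On functions of $(z,\theta)$ the Neumann Laplace-Beltrami operator is
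\[
\Delta=-4\ell+a(z)^{-2}\partial_\theta^2,\qquad\text{with }\alpha=\tfrac n2-1,\quad\beta=-\tfrac12,\quad p=a.
\]
Its eigenfunctions are $w_{k,\lambda}(z,\theta)=\varphi_{k,\lambda}(z)e^{2\pi ik\theta}$, with $\varphi_{k,\lambda}(0)=1$. The product $\varphi_{k,\lambda}(s)\,w_{k,\lambda}(t,\theta)$ satisfies \eqref{eq:hyp} with $\mathcal{B}_\tau=\frac14(a^{-2})'(\tau)\,\partial_\theta^2$. So for all large $n$ Proposition \ref{prop:transl} gives
\[
w_{k,\lambda}(z_1,\theta_1)\,w_{k,\lambda}(z_2,\theta_2)=\int w_{k,\lambda}\,d\pi_{z_1,z_2,\theta_1+\theta_2},
\]
with positive measures that depend neither on $\lambda$ nor on the angular frequency $k$. The same argument applies when $\mathbb{T}$ is replaced by any closed Riemannian manifold $F$ and the exponentials by any family of eigenfunctions of $\Delta_F$ having a positive product formula. One takes $p=a^{\dim F}$ and composes the two kernels.
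\end{example}

\begin{example}
The inequality \eqref{eq:ineq} is sharp. Let $\br_1(z)=(1,-z,\dots,-z)$ and $\br_n=\be_n$ for $n\geq2$. Take all $p_m=1$ and all exponents other than $\alpha_1$ equal to $-\frac12$. Then \eqref{eq:ineq} reduces to $2\alpha_1+2\geq N$. The factors $\varphi_{n,\lambda}$ with $n\geq2$ are cosines, so \eqref{eq:onevar} is elementary for them. For $m=1$, equation \eqref{eq:epd} is the classical Euler-Poisson-Darboux equation in $N$ flat variables. If $2\alpha_1+2>N$, its solution is the mean of the initial data over a ball of radius $T$ with weight $(T^2-r^2)^{\alpha_1-N/2}$; if $2\alpha_1+2=N$, it is the spherical mean \cite{Ws}. Hence this system admits a full product formula if and only if $2\alpha_1+2\geq N$. The functions $\varphi_{1,\lambda}$ are of spheroidal type. Product formulas for spheroidal functions with a fixed value of the second parameter were studied in \cite{CMS}.
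\end{example}

\appendix
\section{Known results on hypergroups, expansions and wave operators}

A compact metric space $M$ is a commutative \emph{hypergroup} with identity $e$ and trivial involution \cite{BlH,Je} if its finite measures carry an associative and commutative convolution with unit $\delta_e$ such that: $\delta_x*\delta_y$ is a probability measure depending weakly continuously on $(x,y)$, and determines the convolution by integration; its support is continuous in the Hausdorff metric; and this support contains $e$ if and only if $x=y$.

\begin{proposition}\label{prop:Aexp}
The eigenfunctions of \eqref{eq:sys} form an orthogonal basis of $L^2(M,\omega)$.
\end{proposition}

\begin{proof}
We use the expansion theorem for right definite problems \cite{Vo}. Let $T_m$ be self-adjoint and bounded below with compact resolvent in a Hilbert space $\mathcal{H}_m$, and let $V_{mn}$ be bounded and self-adjoint in $\mathcal{H}_m$. Suppose that the operator $\Delta_0=\det(V_{mn})$ on $\bigotimes\mathcal{H}_m$ is uniformly positive. The theorem states that there is an orthogonal basis, for the inner product $\langle\Delta_0\,\cdot\,,\cdot\rangle$, consisting of tensors $\varphi_1\otimes\dots\otimes\varphi_N$ with $T_m\varphi_m=\sum_n\lambda_nV_{mn}\varphi_m$ for some $\lambda\in\R^N$.

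Changing the sign of $\lambda_1$ if necessary, we may assume that $\det\bR>0$. Take for $T_m$ the Friedrichs extension of $\ell_m$ from $\mathrm{C}^\infty[0,1]$. It has compact resolvent by comparison with the Jacobi operator, and its boundary condition is that $z(1-z)A_m\varphi'$ vanishes at both endpoints. At each endpoint this condition selects the smooth solution of the differential equation.
\end{proof}

In the next two statements, $\mathcal{W}$ and $G$ are as in Section \ref{sec:epd}, so the space-time has dimension $2d+2$.

\begin{proposition}\label{prop:Awave}
For each distribution $F$ supported in a half-space $\{u+v\geq c\}$ there is a unique distribution $EF$ supported in such a half-space with $\mathcal{W}EF=F$. Its support lies in $J^+(\supp(F))$. For each fixed $c$ and each $k$, the map $E$ is continuous in the topology of $H^k_{\mathrm{loc}}$.
\end{proposition}

\begin{proof}
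See \cite[Chapter 3]{BGP} and \cite[Section 23.2]{Ho}.
\end{proof}

\begin{proposition}\label{prop:Ahad}
Let $\exp_\qq$ be a diffeomorphism from a star-shaped neighbourhood $\mathcal{V}$ of $0$ onto $\Omega_\qq$. Put $\Gamma(\exp_\qq Z,\qq)=G(Z,Z)$, and let $K_\qq$ be the image of the intersection of $\mathcal{V}$ with the closed future cone.
\begin{enumerate}[label=\textbf{(\alph*)},itemsep=0pt,topsep=3pt]
\item A future-directed causal curve from $\qq$ which stays in $\Omega_\qq$ stays in $K_\qq$.
\item There are functions $e_j(\pp,\qq)$, smooth in both variables, with $e_0>0$, and distributions $E_n(\cdot,\qq)$ on $\Omega_\qq$ supported in $K_\qq$, such that $E_n=\sum_{j=0}^ne_j\chi_+^{j-d}(\Gamma)$ near $K_\qq\setminus\{\qq\}$. For each $k$ and all large $n$, the distribution $\mathcal{W}E_n(\cdot,\qq)-\delta_\qq$ is a $\mathrm{C}^k$ function of $(\pp,\qq)$.
\end{enumerate}
\end{proposition}

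\begin{proof}
Part (a) is a consequence of the Gauss lemma \cite[Chapter 5]{ON}. Part (b) is the Hadamard-Riesz construction \cite[Sections 1.2--1.4 and 2.1--2.4]{BGP}.
\end{proof}

\end{document}
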